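# A short proof of the Davidson–Ólafsson–Zhang theorem on multivariate Meixner–Pollaczek polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidson, Ólafsson and Zhang expanded the Cayley transform of a spherical function on a symmetric cone in spherical polynomials. Their main result is that the coefficients are orthogonal polynomials satisfying a recurrence and a difference equation. We prove this, with norms and completeness, in the full range $\nu>\frac a2(r-1)$. The proof uses only basic properties of spherical functions, a dimension count, one contour shift and an induction on the degree.

## 1. The theorem

Let $J$ be a simple Euclidean Jordan algebra of rank $r$, dimension $d$ and Peirce constant $a$. Let $e$ be its unit, $\Delta$ its determinant, $\Omega$ its cone, and $L$ the identity component of its automorphism group. Put
$$\kappa=\frac a2,\qquad \sigma=\frac{\kappa(r-1)}2,\qquad \rho_j=\sigma-\kappa(j-1).$$
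If $r=1$, take any $\kappa>0$.

For a vector $s$, write $|s|=s_1+\dots+s_r$ and $Q(s)=s_1^2+\dots+s_r^2$. The unit vectors are $\varepsilon_j$, and adding a scalar to $s$ means adding it to each coordinate. The letters $m,n$ denote partitions with at most $r$ parts, and $\tilde m=m+\rho$. Terms indexed by a non-partition are omitted from sums.

With $\Delta_s$ the generalized power function, the spherical functions and spherical polynomials are
$$\varphi_s(x)=\int_L\Delta_{s-\rho}(lx)\,dl,\qquad \psi_m=\varphi_{\tilde m}.\tag{1}$$
We regard $L$-invariant functions as symmetric functions of the eigenvalues $x_1,\dots,x_r$. For real $\nu$, define $p_m(s)$ by the Taylor expansion at $z=0$
$$G_s(z):=\prod_i(1-z_i^2)^{-\nu/2}\;\varphi_s\Big(\frac{1+z}{1-z}\Big)=\sum_m p_m(s)\,\psi_m(z).\tag{2}$$

Put $b=\nu/2-\sigma$ and
$$A_j(s)=\prod_{k\ne j}\frac{s_j-s_k+\kappa}{s_j-s_k},\qquad B_j(s)=(s_j+\sigma)A_j(-s),\qquad C_j(s)=(s_j+\nu-\sigma)A_j(s),$$
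$$w(s)=\prod_j\Gamma(b+s_j)\Gamma(b-s_j)\prod_{j\ne k}\frac{\Gamma(\kappa+s_j-s_k)}{\Gamma(s_j-s_k)}.$$
If $b>0$, then $w(i\lambda)\ge0$ for $\lambda\in\mathbb R^r$. By Stirling's formula it is at most a polynomial times $e^{-\pi\sum_j|\lambda_j|}$. Let $\mu$ be the probability measure on $i\mathbb R^r$ proportional to $w(i\lambda)\,d\lambda$.

Finally, let $(\nu)_m=\prod_j(\nu-\kappa(j-1))_{m_j}$, and define $c_m$ by $e^{z_1+\dots+z_r}=\sum_m c_m\psi_m(z)$. In the usual notation, $c_m=d_m/(d/r)_m$ [FK, Prop. XII.1.3].

**Theorem.** *For each $N$, the $p_m$ with $|m|\le N$ form a basis of the space $\mathcal S_N$ of symmetric polynomials of degree at most $N$. They have the following properties.*

**(A) Recurrence.**
$$2|s|\,p_m=\sum_j B_j(\tilde m+\varepsilon_j)\,p_{m+\varepsilon_j}-\sum_j C_j(\tilde m-\varepsilon_j)\,p_{m-\varepsilon_j}.$$

**(B) Difference equation.**
$$(r\nu+2|m|)\,p_m(s)=\sum_j(b+s_j)A_j(s)\,p_m(s+\varepsilon_j)+\sum_j(b-s_j)A_j(-s)\,p_m(s-\varepsilon_j).$$

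**(C) Orthogonality.** *If $\nu>\frac a2(r-1)$, that is $b>0$, the $p_m$ form an orthogonal basis of the symmetric functions in $L^2(\mu)$, and $\|p_m\|^2=(\nu)_m\,c_m$.*

These are the three statements that [DOZ] calls its main result. In the numbering of the arXiv version, (A) is Theorem 5.6, (B) is Theorem 6.1, and (C) is Corollary 3.6 together with Proposition 4.3. Section 6 below recovers their operator formulation of (C).

Their coefficients are $\binom{\mathbf n}{\mathbf n-\gamma_j}=B_j(\tilde n)$ and $c_{\mathbf n}(j)=A_j(\tilde n)$, and their index $i\lambda+\rho$ is our $s-\rho$. The $\rho$ in their index must be read with the sign used in [FK], which is opposite to ours. Then $s=i\lambda$.

## 2. Earlier proofs, and what is new

The proof in [DOZ] obtains (C) from highest weight representations, the Faraut–Korányi norm formula, the Berezin transform and the spherical Plancherel theorem. It obtains (A) and (B) from a formula of Ørsted and Zhang for the action of the Lie algebra on $\psi_m$, which it quotes.

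The simplest later proof I know is that of Faraut and Wakayama [FW], who also introduce an angle parameter not considered here. For (C), they carry the Faraut–Korányi norms through three unitary maps (Cayley, Laplace and spherical Fourier), passing through Laguerre functions, and then continue analytically in $\nu$. For (B), they carry an Euler operator through the same three maps and quote the Pieri formula for spherical functions.

Sahi and Zhang [SZ] treat arbitrary multiplicity, using Laguerre functions and the Cherednik–Opdam transform. The discrete Meixner analogues are treated by Shibukawa [S] and Kawamoto–Shibukawa [KaS], again in connection with Laguerre polynomials.

What is new here is the proof. It uses no integral transform on the cone, no Hilbert space of holomorphic functions, no Laguerre functions and no continuation in $\nu$. It quotes neither a Pieri formula nor the Bergman norm formula.

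The main point is that **(C) follows from (A), (B) and the Laplacian**. Equation (B) separates different degrees. Multiplication by $Q(s)$ separates the partitions obtained from a given one by adding a box. Induction with (A) then gives all remaining orthogonality relations and the norms. I have not found this argument in the literature on these polynomials.

Three ideas are borrowed, and all are carried out in full below. The vanishing argument of Section 3 adapts that of Knop and Sahi [KS] to the binomial expansion of $\varphi_s$ (compare [OO]). Exchanging two first-order operators by the Cayley transform is the idea of [DOZ]. Shifting a contour to show that a difference operator is symmetric is classical; see [vD] for multivariate families of this kind.

### Facts used

The following is immediate from (1), whose integrand has the form $\exp\sum_j(s_j-\rho_j)\ell_j(lx)$ with $\ell_j$ real analytic and $\ell_j(e)=0$.

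* **(S0)** $\varphi_s$ is homogeneous of degree $|s|$, and $\Delta^t\varphi_s=\varphi_{s+t}$. Its Taylor coefficients of order $N$ at $x=(1,\dots,1)$ are real polynomials in $s$ of degree at most $N$.

We also use three textbook facts [FK, Chapters VI, XI, XIV], none of which involves $\nu$. Write $\vartheta_i=x_i\partial_i$ and $E=\sum_i\vartheta_i$.

* **(S1)** $\varphi_s$ is symmetric in $s$, and $\varphi_s(x^{-1})=\varphi_{-s}(x)$.
* **(S2)** The $\psi_m$ form a basis of the symmetric polynomials.
* **(S3)** $D\varphi_s=(Q(s)-Q(\rho))\varphi_s$, where $D$ is the radial Laplacian
$$D=\sum_i\vartheta_i^2+\kappa\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\vartheta_i-\vartheta_j).$$

We use the same symbols for operators in the variables $z$. All series in $\psi_m$ are compared one homogeneous degree at a time.

## 3. Lowering and raising

**Lemma 1.**

1. *$B_j(\tilde m)=0$ if and only if $m-\varepsilon_j$ is not a partition. Likewise, $A_j(\tilde m)=0$ if and only if $m+\varepsilon_j$ is not a partition.*
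2. *Let $g$ be a polynomial of degree at most $N$, symmetric in $s_2,\dots,s_r$. Let $g_j$ be $g$ with $s_1$ and $s_j$ exchanged. Then $\sum_jA_j(-s)g_j(s)\in\mathcal S_N$. Moreover, $\sum_jB_j(s)=|s|$.*
3. *An element of $\mathcal S_N$ that vanishes at every $\tilde m$ with $|m|\le N$ is zero.*

*Proof.* (1) We have $\tilde m_j-\tilde m_{j+1}\ge\kappa$, with equality exactly when $m_j=m_{j+1}$. Also $\tilde m_j+\sigma=m_j+\kappa(r-j)$ vanishes exactly when $j=r$ and $m_r=0$.

(2) The sum is symmetric, and its product with $\prod_{j<k}(s_j-s_k)$ is an antisymmetric polynomial. So the sum is a polynomial, and its degree is at most $N$ because $A_j$ has degree zero. In particular $\sum_jB_j(s)=|s|+\text{const}$. By (1), evaluation at $s=\rho$ shows that the constant is zero.

(3) Write $\varphi_s(1+y)=\sum_nq_n(s)\psi_n(y)$. By (S0) and (S1), $q_n\in\mathcal S_{|n|}$. Since $\psi_m(1+y)=\psi_m(y)+{}$terms of lower degree, we have $q_n(\tilde m)=\delta_{mn}$ for $|m|\le|n|$. Thus the matrix $(q_n(\tilde m))_{|m|,|n|\le N}$ is unitriangular, and its size is $\dim\mathcal S_N$. Hence these $q_n$ form a basis of $\mathcal S_N$, and evaluation at the points $\tilde m$ is injective. ∎

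Define
$$X_-=\sum_i\partial_i,\qquad X_0=\sum_i(2x_i\partial_i+\nu),\qquad X_+=\sum_i(x_i^2\partial_i+\nu x_i).$$

**Lemma 2.** *If the coordinates of $s$ are distinct, then*
$$X_-\varphi_s=\sum_jB_j(s)\,\varphi_{s-\varepsilon_j},\qquad X_+\varphi_s=\sum_jC_j(s)\,\varphi_{s+\varepsilon_j}.$$

*Proof.* Since $E\varphi_s=|s|\varphi_s=\sum_jB_j(s)\varphi_s$, we have
$$X_-\varphi_s-\sum_jB_j(s)\varphi_{s-\varepsilon_j}=\sum_jB_j(s)(\varphi_s-\varphi_{s-\varepsilon_j})-\sum_i(x_i-1)\partial_i\varphi_s.\tag{3}$$
Fix a monomial of degree $N$ in $x-1$, and let $f\in\mathcal S_N$ be its coefficient in $\varphi_s$. Its coefficient on the right of (3) is
$$\sum_jB_j(s)\big(f(s)-f(s-\varepsilon_j)\big)-Nf(s),$$
which lies in $\mathcal S_N$ by Lemma 1(2).

At $s=\tilde m$ with $|m|\le N$ this coefficient vanishes, because by Lemma 1(1) the left side of (3) is then a polynomial in $x$ of degree less than $N$. By Lemma 1(3), the coefficient vanishes identically. Since (3) is analytic in $x$, the first formula follows.

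Replacing $(x,s)$ by $(x^{-1},-s)$ gives $\sum_ix_i^2\partial_i\varphi_s=\sum_j(s_j-\sigma)A_j(s)\varphi_{s+\varepsilon_j}$. Apply this to $\varphi_{s+\nu}=\Delta^\nu\varphi_s$ and divide by $\Delta^\nu$ to get the second formula. ∎

## 4. The basis property, (A) and (B)

Since $\frac{1+z}{1-z}=1+2z+O(z^2)$, equation (2) shows that $p_m-2^{|m|}q_m$ is a linear combination of the $q_n$ with $|n|<|m|$. So the $p_m$ with $|m|\le N$ form a basis of $\mathcal S_N$. They have real coefficients.

Put $x_i=\frac{1+z_i}{1-z_i}$ and $(\mathcal Cf)(z)=\prod_i(1-z_i)^{-\nu}f(x)$. Then $G_s=\mathcal C\varphi_{s-\nu/2}$. In each variable, the chain rule gives
$$\big((1-z^2)\partial_z-\nu z\big)\,\mathcal C=\mathcal C\,(2x\partial_x+\nu),\qquad (2z\partial_z+\nu)\,\mathcal C=\mathcal C\,\big((x^2-1)\partial_x+\nu x\big).$$
Hence $(X_--X_+)\mathcal C=\mathcal CX_0$ and $X_0\mathcal C=\mathcal C(X_+-X_-)$. Apply these identities to $\varphi_{s-\nu/2}$, using homogeneity for the first and Lemma 2 for the second:
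$$(X_--X_+)G_s=2|s|\,G_s,$$
$$X_0G_s=\sum_j(b+s_j)A_j(s)\,G_{s+\varepsilon_j}+\sum_j(b-s_j)A_j(-s)\,G_{s-\varepsilon_j}.$$
Now compare coefficients of $\psi_m$. By Lemma 2 at the points $\tilde n$ and Lemma 1(1), the first identity gives (A). Since $X_0\psi_m=(r\nu+2|m|)\psi_m$, the second gives (B). ∎

## 5. Proof of (C)

Let $b>0$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$. On $i\mathbb R^r$, the function $|s|$ is imaginary, $Q(s)$ is real, and $\overline{g(s)}=g(-s)$ for every real polynomial $g$.

### Step 1. If $|m|\ne|n|$, then $p_m\perp p_n$.

Let $u_j(s)=(b+s_j)A_j(s)w(s)$. Up to a factor that is even in $s$ and does not involve $s_j$, this equals
$$\Gamma(b+1+s_j)\,\Gamma(b-s_j)\prod_{k\ne j}\frac{\Gamma(\kappa+1+s_j-s_k)\,\Gamma(\kappa+s_k-s_j)}{\Gamma(1+s_j-s_k)\,\Gamma(s_k-s_j)}.$$
It follows that $u_j(s-\varepsilon_j)=u_j(-s)$.

Keep the other variables imaginary. Since $b,\kappa>0$, the function $u_j$ is holomorphic on the strip $-1\le\operatorname{Re}s_j\le0$. By Stirling's formula it decays exponentially there in all the imaginary parts. For real polynomials $f,g$, Cauchy's theorem therefore allows the shift $s\mapsto s-\varepsilon_j$:
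$$\int_{i\mathbb R^r}u_j(s)\,f(s+\varepsilon_j)\,g(-s)\,d\lambda=\int_{i\mathbb R^r}f(s)\,u_j(-s)\,g(-s+\varepsilon_j)\,d\lambda.$$
This says that $f\mapsto(b+s_j)A_j(s)f(s+\varepsilon_j)$ is symmetric for $\langle\cdot,\cdot\rangle$. Replacing $s$ by $-s$ shows the same for $f\mapsto(b-s_j)A_j(-s)f(s-\varepsilon_j)$. So the operator in (B) is symmetric, and its eigenvalues $r\nu+2|m|$ separate the degrees.

### Step 2. If $|m|=|n|$ and $Q(\tilde m)\ne Q(\tilde n)$, then $p_m\perp p_n$.

The substitution (2) that turns $\varphi_s$ into $G_s$ turns $2x_i\partial_{x_i}$ into $Y_i=\partial_i-z_i(\vartheta_i+\nu)$. It turns $\frac{x_i+x_j}{x_i-x_j}$ into $\frac{1-z_iz_j}{z_i-z_j}$. So (S3) becomes
$$\Big(\sum_iY_i^2+2\kappa\sum_{i<j}\frac{1-z_iz_j}{z_i-z_j}(Y_i-Y_j)\Big)G_s=4\big(Q(s)-Q(\rho)\big)G_s.\tag{4}$$
The operator on the left preserves symmetric polynomials and has homogeneous parts of degrees $-2$, $0$ and $2$. The degree-zero parts of $Y_i^2$ and of $\frac{1-z_iz_j}{z_i-z_j}(Y_i-Y_j)$ are, respectively,
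$$-2\vartheta_i^2-2\nu\vartheta_i-\nu\qquad\text{and}\qquad-\frac{z_i+z_j}{z_i-z_j}(\vartheta_i-\vartheta_j)-\nu.$$
The whole degree-zero part is therefore $-2D-2\nu E+\text{const}$, which is diagonal in the basis $\psi_m$. Comparing coefficients of $\psi_m$ in (4) gives
$$Q\,p_m=\big(t_{|m|}-\tfrac12Q(\tilde m)\big)\,p_m+\big(\text{a combination of the }p_{m'}\text{ with }|m'|=|m|\pm2\big),$$
where $t_{|m|}$ is real and depends on $m$ only through $|m|$. By Step 1, the identity $\langle Qp_m,p_n\rangle=\langle p_m,Qp_n\rangle$ reduces to $\big(Q(\tilde m)-Q(\tilde n)\big)\langle p_m,p_n\rangle=0$.

### Step 3. All the $p_m$ are mutually orthogonal.

We use induction on the degree, degree zero being trivial. Assume orthogonality in degree $N$, and let $|n|=|n'|=N+1$. By Step 2 we may assume $Q(\tilde n)=Q(\tilde n')$.

Write $n'=m+\varepsilon_j$ with $m$ a partition. The numbers
$$Q(\tilde m+\varepsilon_k)=Q(\tilde m)+2\tilde m_k+1,\qquad k=1,\dots,r,$$
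are distinct, so only $k=j$ gives the value $Q(\tilde n)$.

Insert (A) on both sides of $\langle2|s|p_m,p_n\rangle=-\langle p_m,2|s|p_n\rangle$. By Steps 1 and 2, what remains is
$$B_j(\tilde n')\,\langle p_{n'},p_n\rangle=\sum_kC_k(\tilde n-\varepsilon_k)\,\langle p_m,p_{n-\varepsilon_k}\rangle.\tag{5}$$
By induction, the right side vanishes unless $n=m+\varepsilon_k$ for some $k$. In that case $k=j$ and $n=n'$. Since $B_j(\tilde n')\ne0$, the induction is complete.

### Step 4. Norms.

For $n=n'$, equation (5) reads
$$B_j(\tilde m+\varepsilon_j)\,\|p_{m+\varepsilon_j}\|^2=C_j(\tilde m)\,\|p_m\|^2.\tag{6}$$
Put $c'_m=\|p_m\|^2/(\nu)_m$. Since $(\nu)_{m+\varepsilon_j}/(\nu)_m=\tilde m_j+\nu-\sigma$, this becomes $B_j(\tilde m+\varepsilon_j)\,c'_{m+\varepsilon_j}=A_j(\tilde m)\,c'_m$.

The coefficient of $\nu$ in Lemma 2 gives $(z_1+\dots+z_r)\psi_m=\sum_jA_j(\tilde m)\psi_{m+\varepsilon_j}$. So the formal series $F=\sum_mc'_m\psi_m$ satisfies
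$$(z_1+\dots+z_r)F=\sum_n\Big(\sum_jB_j(\tilde n)\Big)c'_n\psi_n=\sum_n|n|\,c'_n\psi_n=EF.$$
With $F(0)=1$, this determines $F$ degree by degree, and $F=e^{z_1+\dots+z_r}$. Hence $c'_m=c_m$.

### Step 5. Completeness.

The measure $\mu$ has an exponential moment, so polynomials are dense in $L^2(\mu)$. By averaging over permutations, symmetric polynomials are dense in its symmetric part. The $p_m$ span the symmetric polynomials. This finishes the proof of the Theorem. ∎

## 6. The Segal–Bargmann formulation

In [DOZ], $\mu$ is described as the Plancherel measure times the symbol of the Berezin transform, and $p_m$ is identified with a transform of $\psi_m$. We deduce both statements from (C). Only here do we need the standard facts about the objects that these statements mention [FK, Chapters XIII, XIV].

Identify $\Omega$ with its bounded realization by $x=\frac{1+z}{1-z}$, and give it an invariant measure. The spherical transform $\mathcal Ff(s)=\int_\Omega f\varphi_s$ extends to a unitary map of $L^2(\Omega)^L$ onto the symmetric part of $L^2(i\mathbb R^r,\omega)$, where
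$$d\omega=\text{const}\cdot\prod_{j\ne k}\frac{\Gamma(\kappa+s_j-s_k)}{\Gamma(s_j-s_k)}\,d\lambda$$
is the Plancherel measure. On $L^1\cap L^2$ its inverse is $g\mapsto\int g(s)\varphi_{-s}\,d\omega$. The density
$$\beta=\frac{d\mu}{d\omega}=\text{const}\cdot\prod_j\Gamma(b+s_j)\Gamma(b-s_j)$$
is positive and bounded.

For $\nu>\frac a2(r-1)$, let $\mathcal H_\nu$ be the analytically continued weighted Bergman space of the complex bounded domain. Its reproducing kernel at the point $te$, for $0<t<1$, is $\Delta(e-tz)^{-\nu}$. Polynomials are dense in $\mathcal H_\nu$, and the $\psi_m$ lie in inequivalent irreducible representations of the isotropy group. They therefore form an orthogonal basis of $\mathcal H_\nu^L$.

The restriction map is $Rf=\Delta(e-z^2)^{\nu/2}f$. The Segal–Bargmann transform $U$ is defined by the polar decomposition $R=\sqrt{RR^*}\,U^*$. These operators commute with $L$, and we consider them on $L$-invariant functions.

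**Corollary.** *For every $\nu>\frac a2(r-1)$, the Berezin transform $RR^*$ has symbol $\beta$, and*
$$\mathcal FU^*\psi_m=\sqrt\beta\;\|\psi_m\|_\nu^2\;p_m,\qquad \|\psi_m\|_\nu^2=\frac1{(\nu)_m\,c_m}.$$

In the notation of [DOZ], $\beta=c_\nu^{-1}b_\nu$. The first formula is their Proposition 4.3, which the arXiv version states for $\nu>a(r-1)$.

*Proof.* By (6) and Lemma 2, the series $F=\sum_m\|p_m\|^2\psi_m$ satisfies $X_+F=EF$, exactly as in Step 4. The unique solution with $F(0)=1$ is $\prod_i(1-z_i)^{-\nu}$. The reproducing property expands the same function as $\sum_m\psi_m/\|\psi_m\|_\nu^2$. Hence $\|\psi_m\|_\nu^2=\|p_m\|^{-2}$.

Next, (2) and (C) give
$$\mathcal F^{-1}(\beta p_m)=\int p_m(s)\,\varphi_{-s}\,d\mu=\Delta(e-z^2)^{\nu/2}\int p_m(s)\,G_{-s}(z)\,d\mu=\|p_m\|^2\,R\psi_m.$$
To justify the last equality, note from (1) that every point of $\Omega$ has a complex neighbourhood on which $|\varphi_{i\lambda}|\le\text{const}\cdot e^{\sum_j|\lambda_j|}$. So the integral is real analytic on $\Omega$, and its Taylor coefficients at $z=0$ can be computed under the integral sign.

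By (C), the formula $W\psi_m=\sqrt\beta\,p_m/\|p_m\|^2$ defines a unitary map of $\mathcal H^L_\nu$ onto the symmetric part of $L^2(\omega)$. We have shown that
$$R=\big(\mathcal F^{-1}\sqrt\beta\,\mathcal F\big)\big(\mathcal F^{-1}W\big)$$
on each $\psi_m$. This extends to $\mathcal H_\nu^L$, because $\beta$ is bounded and point evaluations are continuous. The first factor is positive and injective, and the second is unitary. So this is the polar decomposition, and $\mathcal FRR^*\mathcal F^{-1}=\beta$ and $\mathcal FU^*=W$. ∎
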